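# A Short Proof of the Uniqueness of the Quadratic Transform for Fractional Programming

Claude

*Autonomous unpublished manuscript*

*Abstract*—**The quadratic transform of Shen and Yu expresses a ratio as the maximum of a quadratic in an auxiliary variable, with numerator and denominator in separate terms. Their main theorem says that this representation is unique up to an affine change of the auxiliary variable. This paper gives a two-step proof. An averaging argument shows that one of the unknown polynomials is a multiple of a square, and a comparison of rational functions with a single pole then determines everything else. No limits or regularity assumptions are used. The proof also shows that the original statement omits a choice of sign in the square root of the numerator. We obtain the complete classification, and recover the original formula exactly when it is valid, in particular for every continuous transform.**

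## I. Overview

FRACTIONAL programming (FP) deals with objectives built from ratios, such as the signal-to-interference-plus-noise ratio (SINR) of a wireless link. A widely used tool for problems with several ratios is the *quadratic transform* of Shen and Yu [1], which rests on the identity

$$\frac{A}{B}=\max_{y\in\mathbb R}\left(2y\sqrt A-y^2B\right),\qquad A\ge 0,\ B>0. \tag{1}$$

Their main theorem [1, Theorem 1] has two parts. The first says that the transform meets four design conditions, and follows by completing a square. The second says that essentially no other transform quadratic in $y$ meets them. The difficulty lies in this uniqueness part.

The identity itself has received much attention. A closely related reformulation was used earlier by Benson [2]. Its extensions are surveyed in [3], and a recent paper [4] derives its matrix version from the Schur complement. For uniqueness, the only earlier argument known to us is [1, Appendix A]. That argument introduces six unknown coefficients, examines the three regimes $A=0$, $B\to0_+$ and $A\to0_+$, and solves a nonlinear system of three equations.

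The contributions of this paper are the following:

- *Shorter Proof:* Uniqueness is proved in two elementary steps, one for $A=0$ and one for $A>0$. Both limits and the system of equations are eliminated.

- *Exact Statement:* The conditions of [1] allow $\sqrt A$ to carry a sign that depends on $A$, so the original statement needs a small correction. We show that this sign is the only omission.

- *Restricted Ranges:* The proof needs only three values of $A$ and three values of $B$.

Two ingredients are retained from [1], namely testing the transform at $A=0$ and maximizing a quadratic in closed form. The other two are standard facts: a zero of an average of nonpositive functions is a zero of each of them, and a rational function determines its partial fraction expansion. The simplification comes from the way these are combined.

We write $\mathbb R$, $\mathbb R_+$ and $\mathbb R_{++}$ for the real, nonnegative and positive numbers, and use bold letters for vectors.

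## II. Fractional Programming

This section recalls the setting, states the theorem, and examines its hypotheses.

### A. Classic Techniques

Let $\mathcal X\subseteq\mathbb R^d$ be nonempty, and let $A(\mathbf x)\ge0$ and $B(\mathbf x)>0$. The single-ratio problem is

$$\underset{\mathbf x\in\mathcal X}{\text{maximize}}\quad \frac{A(\mathbf x)}{B(\mathbf x)}. \tag{2}$$

The Charnes-Cooper transform [5] changes variables so that the denominator becomes a constraint. Dinkelbach's transform [6] maximizes $A(\mathbf x)-yB(\mathbf x)$ and repeatedly resets $y$ to the current ratio. Neither extends term by term to a sum of ratios. This led Shen and Yu to ask for a transform that reproduces the value of the ratio at every $\mathbf x$.

### B. Quadratic Transform

In [1], a new objective $g(\mathbf x,y)$ with $y\in\mathbb R$ is subject to four conditions.

C1: *(Decoupling)* There are real-valued functions $f,h,q_1,q_2$ with $g(\mathbf x,y)=f(A(\mathbf x))q_1(y)+h(B(\mathbf x))q_2(y)$.

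C2: *(Equivalent Solution)* A point $\mathbf x^\star$ solves (2) exactly when $(\mathbf x^\star,y^\star)$ maximizes $g$ for some $y^\star$.

C3: *(Equivalent Objective)* For each $\mathbf x$, the maximum of $g$ over $y$ is attained and equals $A(\mathbf x)/B(\mathbf x)$.

C4: *(Concavity)* $\partial^2g/\partial y^2\le0$.

The uniqueness part uses a stronger version of the last condition.

C4′: *(Constant Curvature)* C4 holds, and $\partial^2g/\partial y^2$ does not depend on $y$.

As in [1, Appendix A], a *transform* is one choice of $f,h,q_1,q_2$ that serves all problems (2). We may therefore regard $A\ge0$ and $B>0$ as independent numbers and write

$$g_{A,B}(y)=f(A)q_1(y)+h(B)q_2(y). \tag{3}$$

The assertion of [1, Theorem 1] is that $2y\sqrt A-y^2B$ satisfies C1–C4, and that C1–C3 and C4′ force

$$g_{A,B}(y)=2(t_1y+t_2)\sqrt A-(t_1y+t_2)^2B \tag{4}$$

for some $t_1\ne0$ and $t_2\in\mathbb R$. The exact form of this result is as follows.

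*Theorem 1 (Quadratic Transform):* A transform satisfies C1–C3 and C4′ if and only if

$$g_{A,B}(y)=2s(A)(t_1y+t_2)\sqrt A-(t_1y+t_2)^2B \tag{5}$$

for some $t_1\ne0$, $t_2\in\mathbb R$ and $s:\mathbb R_+\to\{-1,1\}$. In particular, $2y\sqrt A-y^2B$ satisfies C1–C4.

Moreover, such a transform has the form (4) if and only if $f$ does not change sign on $\mathbb R_{++}$. This is the case whenever $f$ is continuous or monotone.

*Proof:* The complete argument is in Appendix A. ∎

The denominator of an SINR is bounded below by the noise power, so it is natural to ask whether a restricted range admits other transforms. The same proof shows that it does not, provided that $A=0$ is allowed.

*Corollary 1:* Let $\mathcal A\subseteq\mathbb R_+$ and $\mathcal B\subseteq\mathbb R_{++}$ have at least three elements each, with $0\in\mathcal A$. If (3) satisfies C3 and C4′ on $\mathcal A\times\mathcal B$, then it has the form (5) there.

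To see this, note that the difference of two functions of the form (10) in Appendix A has a numerator of degree at most two. Agreement at three points therefore makes them identical. The rest of the argument needs only $A=0$, three values of $B$, and two distinct positive values of $A$, either of which can take the place of $A=1$.

### C. Role of the Hypotheses

*1) The Sign:* The factor $s(A)$ cannot be dropped from (5). Take $t_1=1$ and $t_2=0$, with $s(A)=1$ for $A\le1$ and $s(A)=-1$ for $A>1$. By Theorem 1, this transform meets all the conditions. Every function of the form (4) satisfies

$$g_{4,B}-g_{0,B}=2\,(g_{1,B}-g_{0,B}),$$

but here the left side is $-4y$ and the right side is $4y$. Thus [1, Theorem 1] is false for completely arbitrary $f$, and Theorem 1 gives the weakest assumption under which it holds.

*2) The Zero Numerator:* If only $A>0$ is allowed, then $2y/\sqrt B-y^2/A$ also satisfies C1–C3 and C4′. Its curvature depends on $A$, so it is not of the form (5).

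*3) Constant Curvature:* Young's inequality suggests the function $\frac43yA^{3/4}-\frac13y^4B^3$. It is concave in $y$ and attains its maximum $A/B$ at $y=A^{1/4}/B$. Hence C4 cannot replace C4′.

### D. Connection with the Original Proof

The argument of [1] writes $\max_y g$ as a quotient involving all six coefficients of $q_1$ and $q_2$, and constrains them one relation at a time. Its two limiting steps require further justification. As $B\to0_+$, it infers that the denominator of the quotient tends to zero, which presupposes control of the numerator. As $A\to0_+$, it infers that the coefficient of $f(A)h(B)$ vanishes, although that term tends to zero for any coefficient if $f(A)\to0$. The sign is lost afterwards, when a square root is taken in [1, (85)].

The proof below first uses $A=0$ to locate the natural origin for $y$. With this origin, C3 becomes equation (9), which is already a partial fraction expansion in $h(B)$. All the remaining unknowns are read off from that one equation.

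## III. Conclusion

The uniqueness of the quadratic transform has two causes. A zero numerator forces $q_2$ to be a multiple of a square, and all positive numerators must produce the same rational function of $h(B)$. Together these determine the transform up to an affine change of $y$ and the sign of $\sqrt A$.

## Appendix A
## Proof of Theorem 1

**Sufficiency.** The function (5) satisfies C1, and its second derivative in $y$ is $-2t_1^2B$, which gives C4′. Since $t_1\neq0$, C3 follows from

$$g_{A,B}(y)=\frac AB-B\left(t_1y+t_2-\frac{s(A)\sqrt A}{B}\right)^2. \tag{6}$$

C2 follows from C3 by maximizing over $y$ first and over $\mathbf x$ second.

**Necessity.** By C4′ and C3, each $g_{A,B}$ is a polynomial of degree at most two with

$$\max_y g_{A,B}(y)=A/B. \tag{7}$$

Taking $A=1$ shows that $h(B)$ determines $1/B$, so $h$ is injective. Also, $f$ is not identically zero, because (7) depends on $A$.

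*Step 1 (Zero numerator).* Choose $B_1,B_2,B_3$ with $h(B_1)<h(B_2)<h(B_3)$, and put $P_i=g_{0,B_i}$. Each $P_i$ has maximum $0$. By (3), $P_2$ is an average of $P_1$ and $P_3$ with positive weights. Hence, at a zero $y_0$ of $P_2$, both $P_1$ and $P_3$ attain their maximum $0$. Both are therefore constant multiples of $z^2$, where $z=y-y_0$, and so is

$$q_2=\frac{P_3-P_1}{h(B_3)-h(B_1)}.$$

Absorb the constant into $h$, so that $q_2=-z^2$. The new $h$ is still injective by (7). Now $f(A)q_1=g_{A,B}+h(B)z^2$, so $q_1$ is a polynomial of degree at most two. Thus, for some constants $a,b,c$,

$$g_{A,B}(y)=f(A)\,(az^2+2bz+c)-h(B)\,z^2. \tag{8}$$

*Step 2 (Positive numerator).* Let $A>0$. Then $bf(A)\ne0$, since otherwise the maximum of (8) would be $cf(A)$ for every $B$. A finite maximum now requires $h(B)>af(A)$. Maximizing (8) and dividing (7) by $A$ gives

$$\frac1B=\frac{cf(A)}{A}+\frac{b^2f(A)^2/A}{h(B)-af(A)}. \tag{9}$$

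So, as $A$ ranges over $\mathbb R_{++}$, the rational functions

$$v\ \longmapsto\ \frac{cf(A)}{A}+\frac{b^2f(A)^2/A}{v-af(A)} \tag{10}$$

agree at the infinitely many points $v=h(B)$, and hence are identical. Their nonzero residue, their pole and their constant term,

$$\frac{b^2f(A)^2}{A},\qquad af(A),\qquad \frac{cf(A)}{A},$$

are therefore independent of $A$.

Call the residue $t^2$, with $t>0$. Then $bf(A)=s(A)\,t\sqrt A$ with $s(A)=\pm1$. In particular, neither $f(A)$ nor $f(A)/A$ is constant, so $a=c=0$. Equation (9) now gives $h(B)=t^2B$, and (8) becomes

$$g_{A,B}(y)=2bf(A)\,z-t^2z^2B\qquad\text{for all }A\ge0,\ B>0.$$

At $A=0$ the maximum is $0$, which forces $f(0)=0$. We have thus obtained (5), with $t_1=t$, $t_2=-ty_0$ and either value of $s(0)$.

**The sign.** If $f$ has one sign on $\mathbb R_{++}$, then $s$ is constant there, and multiplying $t_1$ and $t_2$ by that constant turns (5) into (4). Conversely, (4) and $f(0)=0$ give

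$$f(A)q_1(y)=g_{A,B}(y)-g_{0,B}(y)=2(t_1y+t_2)\sqrt A,$$

so $f(A)=f(1)\sqrt A$ has one sign. Finally, Step 2 shows that $f$ vanishes at $0$ and nowhere else, so it cannot change sign on $\mathbb R_{++}$ if it is continuous or monotone on $\mathbb R_+$. ∎
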